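\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,geometry}
\newcommand{\Pp}{\mathbb{P}}
\newcommand{\Qq}{\mathbb{Q}}
\newcommand{\rat}{\trianglerighteq_{\mathrm{rat}}}
\newcommand{\Leb}{\operatorname{Leb}}
\newcommand{\ST}{\operatorname{ST}}
\newcommand{\head}[1]{\par\bigskip\noindent\textsf{\textbf{#1.}}\ }
\newcommand{\lab}[1]{\par\bigskip\noindent\textsc{#1.}\ }
\newenvironment{result}[1]{\lab{#1}\itshape}{\par\bigskip}

\begin{document}

\title{\textbf{The Stochastic Rationality Ordering and\\ Maximally Rational Random Utility Models}}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
\noindent Ok and Tserenjigmid (2023) rank stochastic choice functions by inclusion of the sets of thresholds at which they fail to be rational. We determine exactly which sets arise in this way. We then solve their open problem of characterizing the maximally rational random utility models, for any number of utility functions and any weights. With at most five utility functions, or with any number of them and generic weights, a model is maximally rational iff every three alternatives contain a unanimously ranked pair. In general, maximal rationality amounts to a transitivity condition and a balance condition on upper contour sets, and it can be checked in polynomial time. By contrast, recognizing the minimally rational random utility models is NP-complete.

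\medskip
\noindent\textit{JEL Classification}: D01, D11, D81.
\end{abstract}

\section{Introduction}

A person whose tastes fluctuate may maximize a utility function at every moment and still choose inconsistently on the whole. How much must her utility functions agree for her random choices to count as rational?

Ok and Tserenjigmid (2023), henceforth OT, make this question precise. Fix a threshold $\lambda\in(0,1]$, and retain in each menu the alternatives that are chosen at least $\lambda$ times as often as the modal one. Let $\Lambda(\Pp)$ be the set of thresholds at which the correspondence obtained in this way from a stochastic choice function $\Pp$ is not rational. Their main theorem (Theorem 3.1) writes $\Lambda(\Pp)$ as an explicit union of exponentially many intervals, and says that $\Pp$ is at least as rational as $\Qq$ iff $\Lambda(\Pp)\subseteq\Lambda(\Qq)$. With it they characterize the maximally rational random utility models (RUMs) that have two utility functions. For three or more they give partial results, and they pose the complete characterization as an open problem (Section 5.1.2).

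We sharpen their theorem and solve this problem. After the preliminaries of Section 2, we show in Section 3 that, with $m$ alternatives, the sets $\Lambda(\Pp)$ are exactly the unions of at most $\binom m2-1$ half-open intervals. This identifies the rationality ordering up to isomorphism.

Section 4 contains the main results. Theorem 4.1 characterizes the maximally rational RUMs with $n$ utility functions, with no restriction on $n$ or on the weights. Roughly, the way two alternatives are ranked must be independent of what is ranked above both, up to an explicit correction. Theorem 4.4 shows that the answer is usually much simpler. If $n\le5$, or if the weights are generic, a RUM is maximally rational iff among any three alternatives there are two that all utility functions rank alike. The number five cannot be raised, and from $n=6$ on it is no longer enough to inspect triplets. The size of the subsets that must be inspected is $\log_2n+O(\log\log n)$ in the worst case (Theorem 4.5).

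Section 5 considers two further things one might ask for: an equally effective description of the whole ordering on RUMs, and an effective description of the pairwise choice probabilities of maximally rational RUMs. Neither exists unless $\mathrm P=\mathrm{NP}$. Section 6 concludes. The longer proofs are in the Appendix.

\head{Related Literature} The closest results are those of OT. Theorem 4.4 contains the maximal rationality criterion of their Proposition 5.1, which is the case $n=2$. It also contains their Proposition 5.4, and removes from it the hypothesis that one utility function has weight above $\frac12$. We know of no later progress on their problem. Masatlioglu and Vu (2026) discuss the OT index in connection with a dual-system model. Caliari and Petri (2024) study RUMs that are irrational in a different sense, namely, those that a population of non-maximizers can also generate.

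The threshold correspondences are due to Fishburn (1978). Martinetti, Montes, D\'{\i}az and De Baets (2018) take a related route, converting choice probabilities into fuzzy choice functions and giving sufficient conditions for the rationality of the latter. Passing from menus to contour sets by M\"obius inversion is the method of Block and Marschak (1960) and Falmagne (1978). Broder, Charikar, Frieze and Mitzenmacher (2000) showed that exponentially many rankings are needed to generate uniform choice from every menu. Theorem 4.5.a extends this, with a smaller base, to all maximally rational behavior, and the dimension count in Theorem 4.5.c follows theirs. The reduction in Theorem 5.1 is in the spirit of the results of Bartholdi, Tovey and Trick (1992) on the control of plurality elections.

\section{Stochastic Choice and Rationality}

We fix a finite set $X$ of $m\ge3$ alternatives. A \textbf{menu} is a nonempty subset of $X$.

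\head{The Rationality Ordering} A \textbf{stochastic choice function} $\Pp$ assigns a probability distribution $\Pp(\cdot,S)$ on $S$ to each menu $S$. For $x\in S$ and $\lambda\in(0,1]$, put
\[
\Pp^*(x,S):=\frac{\Pp(x,S)}{\max_{y\in S}\Pp(y,S)}
\qquad\text{and}\qquad
C_{\Pp,\lambda}(S):=\{x\in S:\Pp^*(x,S)\ge\lambda\}.
\]
Following OT, we call $\Pp$ \textbf{$\lambda$-rational} if there is a preorder on $X$, possibly incomplete, whose set of maximal elements in every menu $S$ is $C_{\Pp,\lambda}(S)$. Let $\Lambda(\Pp)$ be the set of $\lambda\in(0,1]$ for which this fails, and write $\Pp\rat\Qq$ when $\Lambda(\Pp)\subseteq\Lambda(\Qq)$. We say that $\Pp$ is \textbf{maximally rational} if $\Lambda(\Pp)=\varnothing$, and \textbf{minimally rational} if $\Lambda(\Pp)=(0,1]$. The restriction of $\Pp$ to the menus contained in $Y$ is denoted by $\Pp|_Y$. Clearly, $\Lambda(\Pp|_Y)\subseteq\Lambda(\Pp)$.

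\head{Pairwise Choice} For distinct $x$ and $y$, let $p(x,y):=\Pp(x,\{x,y\})$. We also put
\[
r(x,y):=\Pp^*(x,\{x,y\}),\qquad
w(x,S):=\min_{y\in S}r(x,y),\qquad
W(S):=\sum_{x\in S}w(x,S).
\]
Thus $r(x,x)=1$. For $x\ne y$, the number $r(x,y)$ equals $1$ if $p(x,y)\ge\frac12$, and $p(x,y)/p(y,x)$ otherwise. We shall often use the condition
\begin{equation}\label{tr}
r(z,x)\le\max\{r(z,y),r(y,x)\}\qquad\text{for all }x,y,z\in X,
\end{equation}
which OT call \textbf{almost moderate s-transitivity}. It says that $p(x,z)\ge\min\{p(x,y),p(y,z)\}$ whenever this minimum exceeds $\frac12$. Under (\ref{tr}), the relation $p(x,y)>\frac12$ is a strict partial order. We can then list the alternatives so that $r(x,y)=1$ whenever $x$ precedes $y$, and we call such a listing \textbf{admissible}. The first element $x$ of a menu $S$ in an admissible listing has $w(x,S)=1$.

\head{Random Utility} Let $N:=\{1,\dots,n\}$. Take injective functions $u_1,\dots,u_n:X\to\mathbb R$ and positive weights $\theta_1,\dots,\theta_n$ that sum to $1$. The \textbf{RUM induced by} $(u_i,\theta_i)_{i\in N}$ is given by
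\[
\Pp(x,S)=\sum\{\theta_i: x\text{ maximizes }u_i\text{ on }S\}.
\]
Falmagne (1978) proved that a stochastic choice function $\Pp$ is a RUM iff
\begin{equation}\label{bm}
q(x,A):=\sum_{T\supseteq A}(-1)^{|T\setminus A|}\,\Pp(x,T)\ge0\qquad\text{whenever }x\in A\subseteq X.
\end{equation}
In a RUM, $q(x,A)$ is the probability that the set of alternatives ranked above $x$ is $X\setminus A$.

We also use the following elementary fact, which we call \textbf{inversion}. A real function $\nu$ on the subsets of a finite set $D$ is determined by the sums $\sum_{A\subseteq D\setminus T}\nu(A)$, $T\subseteq D$. (Use induction on $|A|$.)

\section{The Structure of the Rationality Ordering}

\head{A Formula for $\Lambda(\Pp)$} For $x\in S$, let $J(x,S)$ be the interval $(\alpha,\beta]$, where $\alpha$ is the smaller and $\beta$ the larger of $\Pp^*(x,S)$ and $w(x,S)$. This interval is empty when $|S|\le2$. Also put
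\[
\ST(\Pp):=\bigcup_{x,y,z\in X}\big(\max\{r(y,x),r(z,y)\},\,r(z,x)\big].
\]
The following is a convenient restatement of the characterization of OT.

\begin{result}{Lemma 3.1}
We have $\Lambda(\Pp)=\ST(\Pp)\cup\bigcup_{x\in S\subseteq X}J(x,S)$. In particular, $\Pp$ is maximally rational iff it satisfies (\ref{tr}) and
\begin{equation}\label{rep}
\Pp(x,S)=\frac{w(x,S)}{W(S)}\qquad\text{whenever }x\in S\subseteq X.
\end{equation}
\end{result}

\noindent\textsc{Proof.} Write $y\succ_\lambda x$ when $r(x,y)<\lambda$. The doubleton menus show that any preorder rationalizing $C_{\Pp,\lambda}$ has strict part $\succ_\lambda$. So $\Pp$ is $\lambda$-rational iff $\succ_\lambda$ is transitive and $C_{\Pp,\lambda}(S)=\{x\in S:w(x,S)\ge\lambda\}$ for all $S$. The first requirement fails iff $\lambda\in\ST(\Pp)$, and the second fails iff $\lambda$ lies in some $J(x,S)$. Hence $\Lambda(\Pp)$ is empty iff (\ref{tr}) holds and $\Pp^*=w$. As (\ref{tr}) gives $\max_{x\in S}w(x,S)=1$, the last equation is equivalent to (\ref{rep}). $\blacksquare$

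\bigskip
Conversely, take any $r:X\times X\to[0,1]$ that satisfies (\ref{tr}) and $\max\{r(x,y),r(y,x)\}=1$ for all $x,y$. Then (\ref{rep}) defines a maximally rational stochastic choice function with these pairwise values. We denote it by $\Pp_r$.

\head{The Range of $\Lambda$} Although the union in Lemma 3.1 has exponentially many terms, it always reduces to a short one.

\begin{result}{Theorem 3.2}
A subset of $(0,1]$ equals $\Lambda(\Pp)$ for some stochastic choice function $\Pp$ on $X$ if, and only if, it is a union of at most $\binom m2-1$ intervals of the form $(\alpha,\beta]$.
\end{result}

Once equally rational functions are identified, therefore, $\rat$ is isomorphic to the family of all such unions, ordered by reverse inclusion.

\section{Random Utility Models}

In this section $\Pp$ is the RUM induced by $(u_i,\theta_i)_{i\in N}$. Note that $p(x,y)$ is the total weight of the utility functions that rank $x$ above $y$, so $p$ and $r$ can be read off the primitives.

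\subsection{The General Characterization}

Take distinct $x,y\in X$ with $p(x,y)\ge\frac12$. Suppressing the dependence on this pair, define
\begin{align*}
D&:=\{z\in X\setminus\{x,y\}:p(x,z)\ge\tfrac12\},\\
A_i&:=\{z\in D:u_i(z)>\max\{u_i(x),u_i(y)\}\},\\
Z_\lambda&:=\{z\in D:r(y,z)<\lambda\}.
\end{align*}

\lab{Definition} The model $(u_i,\theta_i)_{i\in N}$ is \textbf{balanced} if, for every such pair $(x,y)$ and every $A\subseteq D$,
\begin{equation}\label{bal}
\sum_{\substack{i:\,u_i(y)>u_i(x)\\ A_i=A}}\theta_i
\;=\;
\sum_{i:\,u_i(x)>u_i(y)}\theta_i\,\Leb\{\lambda\in(0,r(y,x)]:A_i\cup Z_\lambda=A\},
\end{equation}
where $\Leb$ is Lebesgue measure.

\bigskip
If all utility functions rank $x$ above $y$, both sides vanish. Otherwise, draw $i$ according to the weights, and independently draw $\lambda$ uniformly from $(0,r(y,x)]$. Then (\ref{bal}) says that the distribution of $A_i$, given that $y$ is ranked above $x$, equals that of $A_i\cup Z_\lambda$, given that $x$ is ranked above $y$. The correction $Z_\lambda$ involves only those alternatives that beat $y$ more often than $x$ does.

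\begin{result}{Theorem 4.1}
The RUM induced by $(u_i,\theta_i)_{i\in N}$ is maximally rational if, and only if, it is almost moderately s-transitive and $(u_i,\theta_i)_{i\in N}$ is balanced.
\end{result}

\noindent\textsc{Proof.} Fix a pair $(x,y)$ as above. Take any $T\subseteq D$ and put $S:=T\cup\{x,y\}$. The menus of this form are exactly those that contain $x$ and $y$ and have $w(x,S)=1$.

Sum both sides of (\ref{bal}) over $A\subseteq D\setminus T$. The $u_i$-better of $x$ and $y$ maximizes $u_i$ on $S$ iff $A_i\cap T=\varnothing$. So the left side sums to $\Pp(y,S)$, and the right side sums to
\[
\Pp(x,S)\,\Leb\{\lambda\in(0,r(y,x)]:Z_\lambda\cap T=\varnothing\}=\Pp(x,S)\,w(y,S).
\]
By inversion, the model is balanced iff
\begin{equation}\label{prop}
\Pp(y,S)=w(y,S)\,\Pp(x,S)\qquad\text{whenever }x,y\in S\text{ and }w(x,S)=1.
\end{equation}
Under (\ref{tr}), every menu $S$ contains an $x$ with $w(x,S)=1$, so (\ref{prop}) is equivalent to (\ref{rep}). Now apply Lemma 3.1. $\blacksquare$

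\bigskip
The sets $Z_\lambda$ form a chain, so for each pair there are at most $nm$ sets $A$ at which either side of (\ref{bal}) is nonzero. Theorem 4.1 thus replaces a condition on all menus by at most $m^3$ inequalities and $nm^3$ explicit equations.

The correction disappears if $\Pp$ is \textbf{strongly s-transitive}, that is, if $p(x,z)\ge\max\{p(x,y),p(y,z)\}$ for all distinct $x,y,z$ with $p(x,y),p(y,z)\ge\frac12$. In that case (\ref{tr}) holds, and $r(y,z)\ge r(y,x)$ for all $z\in D$. Hence $Z_\lambda=\varnothing$ in (\ref{bal}), and we obtain:

\begin{result}{Corollary 4.2}
A strongly s-transitive RUM is maximally rational iff, whenever $p(x,y)\ge\frac12$, the random set $A_i$ is independent of the event $u_i(x)>u_i(y)$.
\end{result}

\noindent\textsc{Example 4.1.} The correction is needed in general. Give the rankings $abc$, $acb$, $bac$, $bca$, $cab$, $cba$ (best first) weights proportional to $8,4,3,9,3,3$. Then $r(c,b)=\frac12$, all other values of $r$ are $1$, and $\Pp(\cdot,\{a,b,c\})=(\frac25,\frac25,\frac15)$. So $\Pp$ is maximally rational. Yet $b$ is ranked first with probability $\frac15$ given that $a$ is above $c$, and with probability $\frac35$ given that $c$ is above $a$. For the pair $(a,c)$ we have $Z_\lambda=\{b\}$ half of the time, and balance reads $\frac35=\frac15+\frac12\cdot\frac45$. $\square$

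\subsection{Consistency over Triplets}

We now ask what maximal rationality requires of the utility functions alone. Say that $x$ \textbf{dominates} $y$, written $x\gg y$, if $u_i(x)>u_i(y)$ for all $i\in N$. An \textbf{antichain} is a menu in which no alternative dominates another. Every failure of rationality occurs within a small antichain.

\begin{result}{Proposition 4.3}
The set $\Lambda(\Pp)$ is the union of the sets $\Lambda(\Pp|_Y)$ over all antichains $Y$ with $3\le|Y|\le n+1$. For each $n\ge2$, the bound $n+1$ is best possible.
\end{result}

We call $u_1,\dots,u_n$ \textbf{consistent over triplets} if there is no antichain with three elements. For $n=2$ this is the property of the same name in OT.

\begin{result}{Theorem 4.4}
a. If $u_1,\dots,u_n$ are consistent over triplets, then $\Pp$ is maximally rational for all weights.

b. If they are not, then the weights for which $\Pp$ is maximally rational form a Lebesgue null subset of the simplex. This set is empty unless each three-element antichain is ranked in all six possible ways by $u_1,\dots,u_n$.

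c. In particular, if $n\le5$, then $\Pp$ is maximally rational iff $u_1,\dots,u_n$ are consistent over triplets.
\end{result}

Example 4.1 shows that part (c) fails for $n=6$. With six utility functions, even maximal rationality on every triplet is not enough.

\lab{Example 4.2} Let $X=\{a,b,c,d\}$, and give equal weights to the rankings
\[
abcd,\quad adcb,\quad bdac,\quad cbad,\quad cdab,\quad dbca.
\]
Every ordering of every triplet occurs exactly once.\footnote{Such families are known as perfect sequence covering arrays; see Levenshtein (1992) and Yuster (2020).} So choice from each menu other than $X$ is uniform, and $\Pp|_Y$ is maximally rational for every $Y\ne X$. But $\Pp(\cdot,X)=(\frac13,\frac16,\frac13,\frac16)$, whence $\Lambda(\Pp)=(\frac12,1]$. $\square$

\subsection{Many Utility Functions}

As $n$ grows, maximal rationality allows larger antichains, and its failures can be confined to larger menus. Both sizes grow logarithmically.

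\begin{result}{Theorem 4.5}
a. If $\Pp$ is maximally rational, then every antichain, and hence the support of every $\Pp(\cdot,S)$, has at most $2+\log_{3/2}n$ elements.

b. If $\Pp|_Y$ is maximally rational whenever $|Y|\le3+\log_2n$, then $\Pp$ is maximally rational.

c. On a set of $k\ge3$ alternatives there are two RUMs, each with at most $k2^{k-1}$ utility functions, with the following properties. The first is maximally rational, and the whole set is an antichain. The second is not maximally rational, but its restriction to every proper subset is.
\end{result}

For large $n$ we may take $k=\lfloor\log_2n-\log_2\log_2n\rfloor$ in part (c). So the bound in (a) is optimal up to a constant factor, and the bound in (b) is optimal up to an additive term $O(\log\log n)$.

\section{Computation}

In this section all numerical inputs are rational numbers written in binary.

\head{Comparing RUMs} Subsets of logarithmic size decide whether $\Lambda(\Pp)$ is empty, but subsets of size $n+1$ may be needed to find $\Lambda(\Pp)$. This difference has a computational counterpart.

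\begin{result}{Theorem 5.1}
Suppose RUMs are given as lists of rankings and weights.

a. Maximal rationality can be decided in polynomial time.

b. Deciding minimal rationality is NP-complete, and deciding whether $\Pp\rat\Qq$ is NP-hard.
\end{result}

\noindent\textsf{\textbf{Pairwise Choice Probabilities.}} By Lemma 3.1, every maximally rational RUM is of the form $\Pp_r$. One might therefore hope to describe these models by simple conditions on $r$, with no reference to utility functions. Our last result shows that no such conditions can be checked in polynomial time, unless $\mathrm P=\mathrm{NP}$.

\begin{result}{Theorem 5.2}
Given the pairwise choice probabilities of a maximally rational stochastic choice function, it is coNP-hard to decide whether that function is a RUM.
\end{result}

\section{Conclusion}

A RUM can be maximally rational for one of two reasons. Either every triplet contains a unanimously ranked pair, and then the weights do not matter, or there are at least six utility functions and the weights lie in the null set described by Theorem 4.1. One quantitative question remains. We have shown that the largest antichain in a maximally rational RUM with $n$ utility functions can have size $(1-o(1))\log_2n$ and cannot exceed $2+1.71\log_2n$, but we have not determined the best constant.

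\section*{Appendix: Proofs}

\noindent\textsc{Proof of Theorem 3.2.} \textit{Necessity.} By Lemma 3.1, the connected components of $\Lambda(\Pp)$ are finitely many intervals $(\alpha,\beta]$ with pairwise disjoint closures. Call $\min\{r(x,y),r(y,x)\}$ the \textit{value} of the doubleton $\{x,y\}$. Say that a doubleton \textit{marks} a component if its value lies in the closure of that component. Each doubleton marks at most one component.

\smallskip
\textit{Claim 1. A component that meets $\ST(\Pp)$ is marked by at least two doubletons.} Such a component contains a nonempty interval $(\max\{r(y,x),r(z,y)\},r(z,x)]$. Here $x,y,z$ are distinct, and $r(y,x),r(z,y)<1$. If $r(x,z)=1$, the endpoints are the values of two different doubletons. If $r(x,z)<1$, the three doubletons in $\{x,y,z\}$ have the values $r(y,x)$, $r(z,y)$ and $r(x,z)$. Permuting $x,y,z$ cyclically, we find that $\ST(\Pp)$ contains $(\max\{a,b\},1]$ for any two $a,b$ of these values. So the two doubletons with the largest values mark the component.

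\smallskip
Call a doubleton \textit{active} if it lies in a menu $S$ with $|S|\ge3$ such that $w(x,S)=r(x,y)$ for each labeling $\{x,y\}$ of the doubleton with $r(y,x)=1$.

\smallskip
\textit{Claim 2. Every other component is marked by an active doubleton.} Such a component contains a nonempty $J(x,S)$, so $|S|\ge3$. If $w(x,S)<1$, choose $y\in S$ with $r(x,y)=w(x,S)$. Then $\{x,y\}$ is active and marks the component. If $w(x,S)=1$, then $\Pp^*(x,S)<1$ and the component contains $1$. Choose $x'\in S$ with $\Pp^*(x',S)=1$. If $w(x',S)<1$, then $J(x',S)=(w(x',S),1]$ lies in the same component, and the first case applies. Otherwise $\{x,x'\}$ is active and has value $1$.

\smallskip
Now suppose there are at least $\binom m2$ components. By the claims, marking is then a bijection between doubletons and components. Hence $\ST(\Pp)=\varnothing$, all values are distinct, and all doubletons are active. Let $x$ be last in an admissible listing. For each $y\ne x$ we have $r(y,x)=1$, and the value of $\{x,y\}$ is $r(x,y)$. Choose $y\ne x$ to maximize this value. As the values are distinct, $w(x,S)<r(x,y)$ for every menu $S\ni x$ with $|S|\ge3$. So $\{x,y\}$ is not active, a contradiction.

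\smallskip
\textit{Sufficiency.} Let $X=\{1,\dots,m\}$. Adding copies of the empty interval $(0,0]$, we may assume that there are exactly $\binom m2-1$ intervals. Index them as $(\alpha_{ij},\beta_{ij}]$, where $i<j$ and $i\le m-2$, so that $\alpha_{ij}$ is nondecreasing in $i$ for each $j$. Put $r(j,i):=\alpha_{ij}$ for these pairs, and let all other values of $r$ be $1$. Then $r(k,i)\le r(k,j)$ whenever $i<j<k$. So (\ref{tr}) holds, and $w(j,S)=r(j,\min S)$ for $j\in S$.

On the menu $S_i:=\{i,\dots,m\}$, where $i\le m-2$, let the choice probabilities of $i,i+1,\dots,m$ be proportional to $1,\beta_{i,i+1},\dots,\beta_{im}$. On all other menus, let $\Pp$ agree with $\Pp_r$. Then $J(j,S_i)=(\alpha_{ij},\beta_{ij}]$ for $j>i$, and every other term in Lemma 3.1 is empty. $\blacksquare$

\lab{Proof of Proposition 4.3} Note that $x\gg y$ iff $r(y,x)=0$, and that
\begin{equation}\label{mon}
x\gg y\quad\text{implies}\quad r(z,x)\le r(z,y)\ \text{ and }\ r(y,z)\le r(x,z)\quad\text{for all }z\in X.
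\end{equation}
We show that each nonempty interval in Lemma 3.1 lies in $\Lambda(\Pp|_Y)$ for a suitable antichain $Y$. We may assume $n\ge2$, as there is no such interval when $n=1$.

Suppose $\max\{r(y,x),r(z,y)\}<r(z,x)$. This rules out $y\gg x$, $z\gg y$ and $x\gg z$ directly, and it rules out $x\gg y$ and $y\gg z$ by (\ref{mon}). If $z\gg x$, then $r(x,y)\le r(z,y)<1$, which is incompatible with $r(y,x)<1$. So $Y:=\{x,y,z\}$ is an antichain.

Next suppose $J(x,S)\ne\varnothing$, and let $B$ be the support of $\Pp(\cdot,S)$. Then $|B|\le n$, the members of $B$ are undominated in $S$, and $\Pp(\cdot,Y)=\Pp(\cdot,S)$ whenever $B\subseteq Y\subseteq S$. If $\Pp^*(x,S)<w(x,S)$, then $x$ is undominated in $S$. In this case put $Y:=B\cup\{x\}$, so that $w(x,Y)\ge w(x,S)$. If $\Pp^*(x,S)>w(x,S)$, then $x\in B$. By (\ref{mon}), some $y$ that is undominated in $S$ has $r(x,y)=w(x,S)$. In this case put $Y:=B\cup\{y\}$, so that $w(x,Y)=w(x,S)$. In both cases $Y$ is an antichain with $|Y|\le n+1$ and $J(x,Y)\supseteq J(x,S)$. The last inclusion forces $|Y|\ge3$.

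For sharpness, let $X=\{x,x_1,\dots,x_n\}$, and let $u_i$ rank $x_i$ first and $x$ second. In each menu $S\ne X$, every alternative is chosen with positive probability. For small $\lambda$, therefore, $C_{\Pp,\lambda}(S)=S$ for all $S\ne X$, while $x\notin C_{\Pp,\lambda}(X)$. Such a $\lambda$ belongs to $\Lambda(\Pp)$, but not to $\Lambda(\Pp|_Y)$ for any $Y\ne X$. $\blacksquare$

\lab{Proof of Theorem 4.4} Part (a) follows from Proposition 4.3, and part (c) follows from (a) and (b). To prove (b), suppose $\Pp$ is maximally rational, and let $Y$ be a three-element antichain, listed admissibly as $1,2,3$. The numbers
\[
a:=r(2,1),\qquad b:=r(3,2),\qquad c:=r(3,1),\qquad d:=\min\{b,c\}
\]
lie in $(0,1]$. By (\ref{rep}), $\Pp(\cdot,Y)=(1,a,d)/s$, where $s:=1+a+d$. Clearly $s>1+a$ and $s>1+d$. We also have $s>1+c$, because either $c=d$, or else $c>b$ and (\ref{tr}) gives $c\le a$.

Let $t_{kij}$ be the total weight of the utility functions that rank $Y$ in the order $k,i,j$. Then $t_{kij}=p(i,j)-\Pp(i,Y)$, that is,
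\begin{align*}
t_{312}&=\tfrac1{1+a}-\tfrac1s,& t_{213}&=\tfrac1{1+c}-\tfrac1s,& t_{123}&=\tfrac1{1+b}-\tfrac as,\\
t_{321}&=\tfrac a{1+a}-\tfrac as,& t_{231}&=\tfrac c{1+c}-\tfrac ds,& t_{132}&=\tfrac b{1+b}-\tfrac ds.
\end{align*}
All six numbers are positive. For $t_{123}$ this holds because $\frac1{1+b}\ge\frac12>\frac as$, and for the others it follows from the three bounds on $s$. So all six rankings of $Y$ occur.

Moreover, $t_{321}=a\,t_{312}$ and $\Pp(2,Y)=a\,\Pp(1,Y)$, whence
\[
t_{321}(t_{123}+t_{132})-t_{312}(t_{213}+t_{231})=0.
\]
The six $t$'s are sums of the $\theta_i$ over disjoint nonempty index sets. So the left side is a nonzero homogeneous polynomial in $\theta$, and its zeros form a null subset of the simplex. Taking the union over the six possible listings of $Y$ completes the proof. $\blacksquare$

\lab{Proof of Theorem 4.5} (a) Let $Y$ be an antichain with $k\ge3$ elements, listed admissibly as $1,\dots,k$. Then $r$ is positive on $Y\times Y$. Put $U_i:=\{z\in Y:u_i(z)>u_i(1)\}$. For $1\in S\subseteq Y$, we have
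\[
f(S):=\Pp(1,S)=\frac1{W(S)}=\sum\{\theta_i:U_i\cap S=\varnothing\}.
\]
Let $\mathcal V$ consist of all unions, including the empty one, of those $U_i$ that do not contain $k$. Its members are subsets of $Y':=Y\setminus\{1,k\}$.

\smallskip
\textit{Claim 1. $|\mathcal V|\le n$.} Take $T\subseteq Y'$, and put $S:=T\cup\{1\}$ and $S':=S\cup\{k\}$. As $k$ is last in the listing, $W(S')=W(S)+w(k,S')$. Hence
\[
f(S)-f(S')=w(k,S')f(S)f(S').
\]
With $Z_\lambda:=\{z\in Y':r(k,z)<\lambda\}$, this reads
\[
\sum_{\substack{i:\,k\in U_i\\U_i\cap T=\varnothing}}\theta_i
=\sum_{j\in N}\ \sum_{l:\,k\notin U_l}\theta_j\theta_l\,
\Leb\{\lambda\in(0,r(k,1)]:(U_j\cup U_l\cup Z_\lambda)\cap T=\varnothing\}.
\]
Each side is the mass that a nonnegative measure on the subsets of $Y'$ gives to the sets disjoint from $T$. By inversion, the two measures coincide. Since $Z_\lambda=\varnothing$ for small $\lambda>0$, the second measure gives positive mass to $(U_j\cup U_l)\cap Y'$ whenever $k\notin U_l$. So, for all such $j$ and $l$, the set $U_j\cup U_l\cup\{k\}$ is one of $U_1,\dots,U_n$.

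Some $U_j$ is empty, because $f(Y)>0$, so $\{k\}$ is one of these sets. By induction on the number of terms in a union, so is $V\cup\{k\}$ for every $V\in\mathcal V$. The claim follows.

\smallskip
\textit{Claim 2. If $V\in\mathcal V$, then $V\cup\{z\}\in\mathcal V$ for at least half of the elements $z$ of $Y'\setminus V$.} Put $S:=Y\setminus V$. For each $z\in S\setminus\{1\}$, choose a \textit{parent} $\phi(z)\in S$ with $\phi(z)<z$ and $r(z,\phi(z))=w(z,S)$. The second element of $S$ has parent $1$. So the $|S|-2$ elements of $Y'\setminus V$ have at most $|S|-2$ children in all, and at least half of them have at most one child.

Let $z$ be such an element, and put $\Delta:=W(S)-W(S\setminus\{z\})$. If $z$ has no child, then $\Delta=w(z,S)>0$. If its only child is $z'$, then
\[
\Delta=w(z,S)+w(z',S)-w(z',S\setminus\{z\}).
\]
This is positive too, because (\ref{tr}) gives
\[
w(z',S\setminus\{z\})\le r(z',\phi(z))\le\max\{r(z',z),r(z,\phi(z))\}=\max\{w(z',S),w(z,S)\}.
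\]
Thus $f(S\setminus\{z\})>f(S)$, which means that $U_i\cap S=\{z\}$ for some $i$. Then $k\notin U_i$, and $V\cup\{z\}=V\cup U_i\in\mathcal V$.

\smallskip
Let $v_j$ be the number of members of $\mathcal V$ of size $j$. Then $v_0=1$, and Claim 2 gives $(j+1)v_{j+1}\ge\frac12(k-2-j)v_j$ by double counting. Hence $v_j\ge\binom{k-2}{j}2^{-j}$. Summing over $j$ and using Claim 1, we get $n\ge(3/2)^{k-2}$.

\medskip
(b) Suppose $\Pp$ is not maximally rational. Let $Y$ be a minimal set such that $\Pp|_Y$ is not maximally rational, and put $k:=|Y|$. We need to show that $n\ge2^{k-3}$, so we may assume $k\ge4$. By minimality, (\ref{tr}) holds on $Y$, and (\ref{prop}) holds for every $S\subsetneq Y$. So there are distinct $x,y\in Y$ with $w(x,Y)=1$ and
\[
\delta:=\Pp(y,Y)-w(y,Y)\,\Pp(x,Y)\ne0.
\]
Consider (\ref{bal}) for this pair and the model restricted to $Y$, so that $D=Y\setminus\{x,y\}$. Let $\nu(A)$ be its left side minus its right side. By the proof of Theorem 4.1, $\sum_{A\subseteq D\setminus T}\nu(A)$ equals $\delta$ if $T=D$, and $0$ otherwise. By inversion, $\nu(A)=(-1)^{|A|}\delta$. So $\nu$ is positive at $2^{k-3}$ sets, and each of these must be one of $A_1,\dots,A_n$.

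\medskip
(c) The stochastic choice functions on $k$ alternatives lie in an affine space of dimension $k2^{k-1}-2^k+1$. By Carath\'eodory's theorem, every RUM among them is induced by at most $k2^{k-1}$ utility functions. For the first model, take uniform choice from every menu. This is the RUM that weights all rankings equally, so all its sums (\ref{bm}) are positive. For the second, make the probabilities in the grand menu slightly nonuniform, and leave the other menus unchanged. This is still a RUM by Falmagne's theorem, and it violates (\ref{rep}) at the grand menu only. $\blacksquare$

\lab{Proof of Theorem 5.1} Part (a) follows from Theorem 4.1 and the count after its proof.

For (b), note that each $J(x,S)$ has an endpoint among the at most $m^2$ values of $r$. Intervals with a common left endpoint are nested, as are those with a common right endpoint. So if $\Pp$ is minimally rational, $\ST(\Pp)$ and at most $2m^2$ of the intervals $J(x,S)$ cover $(0,1]$. The corresponding pairs $(x,S)$ form a certificate, so the problem is in NP.

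For hardness, take a graph $(V,E)$ and an integer $K\ge1$. Let $\operatorname{cut}(S)$ be the number of edges with exactly one end in $S$. Deciding whether $\operatorname{cut}(S)\ge K$ for some $S$ is NP-complete (Garey, Johnson and Stockmeyer (1976)). Put $M:=8|E|+1$, fix an order on $V$, and consider the following rankings of $V\cup\{x,y\}$. In each, the vertices not displayed come last, in the fixed order.
\begin{itemize}
\item The ranking $x,y,\dots$ has weight $M+2K-1$, and $y,x,\dots$ has weight $M$.
\item For each edge $vv'$, we add $v,y,x,\dots$ and $v',y,x,\dots$ with weight $2$ each, and $v,v',x,y,\dots$ with weight $4$.
\end{itemize}
Let $H$ be the total weight. Append three new alternatives at the bottom of each ranking, in the order $abc$ for a fraction $\frac H{2H-1}$ of its weight, and in the order $cba$ for the rest. Normalizing the weights gives a RUM $\Pp$ with $J(b,\{a,b,c\})=(0,1-\frac1H]$.

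Let $\succ$ be the linear order $x,y,V,a,b,c$. The first two rankings carry more than half of the weight. So, in every menu that does not contain both $x$ and $y$, the $\succ$-best alternative is the unique modal choice. In a menu $S$ that contains both, each of $x$ and $y$ receives more weight than any other alternative, and the weight of $y$ minus that of $x$ is the odd number $2\operatorname{cut}(S)-2K+1$. In particular $p(x,y)>\frac12$, so $w(x,S)=1$.

If all cuts are smaller than $K$, then $C_{\Pp,1}$ maximizes $\succ$, and $1\notin\Lambda(\Pp)$. Otherwise $y$ receives more weight than $x$ in some menu $S\supseteq\{x,y\}$. These weights are integers not exceeding $H$, so $\Pp^*(x,S)\le1-\frac1H$. Then $J(x,S)\supseteq(1-\frac1H,1]$, and $\Pp$ is minimally rational.

Finally, let $\Pp_0$ give equal weights to two opposite rankings of the same alternatives. The middle element $z$ of any triplet $S$ has $J(z,S)=(0,1]$ in this model. Hence $\Pp_0\rat\Pp$ iff $\Pp$ is minimally rational. $\blacksquare$

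\lab{Proof of Theorem 5.2} We use two known results. First, given a graph $(V,E)$ and an integer $K\ge1$, it is NP-hard to distinguish the case in which the clique number $\omega$ is at least $4K$ from the case $\omega\le K$ (Feige et al.\ (1996), Arora and Safra (1998)). Second, a graph on $t$ vertices with $\omega\le K$ has at most $\frac12(1-\frac1K)t^2$ edges (Tur\'an (1941)). We construct $r$ so that $\Pp_r$ is a RUM if $\omega\le K$, and is not a RUM if $\omega\ge4K$.

Let $X$ be the disjoint union of $V$, $E$, $\{y,z_1,z_2\}$ and a set $F$ with $|F|=|V|$. Put $m:=|X|$, $M:=m-1$, and
\[
c:=\tfrac12\big(1-\tfrac1{2K}\big),\qquad \kappa:=cM(M-1),\qquad L:=8K((2m)!)^2,\qquad \eta:=\frac1{2^{m+2}m^4L}.
\]
Define
\[
r(z_1,y)=r(z_2,y):=\tfrac12(1+\kappa\eta),\qquad
r(e,v)=r(e,v')=r(e,y):=1-\eta\quad\text{for each }e=vv'\in E,
\]
and let all other values of $r$ be $1$. These numbers can be computed in polynomial time. No alternative both wins and loses a strict pairwise majority, so (\ref{tr}) holds. For each menu $A$, put
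\[
h(A):=\sum_{T\supseteq A}\frac{(-1)^{|T\setminus A|}}{W(T)}.
\]

\textit{Claim 1. If $h\ge0$, then $\Pp_r$ is a RUM. If $h(A)<0$ for some $A$ that meets $F$, then it is not.} By M\"obius inversion, $1/W(S)=\sum_{B\supseteq S}h(B)$. Fix $x$ and put $X_\lambda:=\{z:r(x,z)\ge\lambda\}$. For $S\ni x$, we then have
\[
\Pp_r(x,S)=\sum_{B\ni x}h(B)\,\Leb\{\lambda\in(0,1]:S\subseteq B\cap X_\lambda\}.
\]
Hence $q(x,A)=\sum_{B\ni x}h(B)\Leb\{\lambda\in(0,1]:B\cap X_\lambda=A\}$. This is nonnegative if $h\ge0$, and it equals $h(A)$ if $x\in A\cap F$. The claim follows from Falmagne's theorem.

\smallskip
Next, write $W=W_0+\eta W_1$. With $\sigma(S):=|S\cap\{z_1,z_2\}|$ if $y\in S$, and $\sigma(S):=0$ otherwise, these functions are
\[
W_0(S)=|S|-\tfrac12\sigma(S),\qquad
W_1(S)=\tfrac\kappa2\sigma(S)-\big|\{vv'\in E\cap S:S\cap\{v,v',y\}\ne\varnothing\}\big|.
\]
Put
\[
h_0(A):=\sum_{T\supseteq A}\frac{(-1)^{|T\setminus A|}}{W_0(T)},\qquad
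h_1(A):=-\sum_{T\supseteq A}(-1)^{|T\setminus A|}\frac{W_1(T)}{W_0(T)^2}.
\]

\textit{Claim 2. If $h_0(A)\ne0$, then $h(A)$ has the sign of $h_0(A)$. If $h_0(A)=0\ne h_1(A)$, then it has the sign of $h_1(A)$.} We have
\[
\frac1W=\frac1{W_0}-\frac{\eta W_1}{W_0^2}+\frac{\eta^2W_1^2}{W_0^2W},\qquad W,W_0\ge1,\qquad|W_1|\le m^2.
\]
So $|\eta h_1|\le\frac1{4L}$ and $|h-h_0-\eta h_1|\le2^mm^4\eta^2=\frac\eta{4L}$. As $2W_0$ takes values in $\{2,\dots,2m\}$ and $8KW_1$ is integer-valued, the values of $h_0$ and $h_1$ are integer multiples of $\frac1L$. The claim follows.

\smallskip
Call $A$ \textit{critical} if $z_1,z_2\in A$ and $y\notin A$.

\smallskip
\textit{Claim 3. $h_0(A)=0$ if $A$ is critical, and $h_0(A)>0$ otherwise.} Let the \textit{blocks} be the sets $\{z_1\}$, $\{z_2\}$, $\{y,z_1\}$ and $\{y,z_2\}$, each with rate $\frac12$, and the singletons in $V\cup E\cup F$, each with rate $1$. Then $W_0(S)$ is the total rate of the blocks that meet $S$. For $s>0$, retain each block of rate $\gamma$ independently with probability $1-e^{-s\gamma}$, and let $R_s$ be the union of the retained blocks. Then $\Pr(R_s\cap S=\varnothing)=e^{-sW_0(S)}$. Inclusion--exclusion gives
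\[
h_0(A)=\int_0^\infty\Pr(R_s=X\setminus A)\,ds.
\]
This is positive if $X\setminus A$ is a union of blocks, and zero otherwise. The latter happens exactly when $A$ is critical.

\smallskip
It remains to find the sign of $h_1(A)$ for critical $A$. Put $U:=X\setminus(A\cup\{y\})$, $a:=|A|$ and $\ell:=|U|$, so that $a+\ell=M$. If $A\subseteq T\subseteq A\cup U$, then $W_0(T)=W_0(T\cup\{y\})=|T|$. Pairing $T$ with $T\cup\{y\}$, we get
\begin{equation}\label{h1}
h_1(A)=\sum_{A\subseteq T\subseteq A\cup U}(-1)^{|T\setminus A|}\,
\frac{\kappa-|\{vv'\in E\cap T:v,v'\notin T\}|}{|T|^2}.
\end{equation}
Define
\[
g(a,j):=\sum_{i=0}^j\binom ji\frac{(-1)^i}{(a+i)^2}=\frac{(a-1)!\,j!}{(a+j)!}\sum_{i=a}^{a+j}\frac1i>0.
\]
The closed form comes from differentiating $\sum_i\binom ji\frac{(-1)^i}{a+i}=\frac{j!}{a(a+1)\cdots(a+j)}$ with respect to $a$.

The constant $\kappa$ contributes $\kappa g(a,\ell)$ to (\ref{h1}). An edge contributes only if both its ends lie in $U$. It then contributes $-g(a,\ell-2)$ if it belongs to $A$, and $g(a+1,\ell-3)>0$ if it belongs to $U$. Writing $\varepsilon$ for the number of edges with both ends in $U$, we see that $h_1(A)>0$ when $\varepsilon=0$. When $\varepsilon>0$, we have $\ell\ge2$ and
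\begin{equation}\label{sign}
h_1(A)\ge\kappa g(a,\ell)-\varepsilon g(a,\ell-2)=g(a,\ell-2)\,(c\tau-\varepsilon),
\end{equation}
with equality if $U\subseteq V$, where
\[
\tau:=\ell(\ell-1)\left(1+\frac{\frac1{M-1}+\frac1M}{\sum_{i=a}^{M-2}\frac1i}\right).
\]
The sum in the denominator has $\ell-1$ terms, each at least $\frac1{M-1}$, so $\tau\le\ell(\ell+1)$. If $\ell\le|V|$, then $a\ge\frac M2$, each term is at most $\frac2M$, and so $\tau\ge\ell^2$. If $\ell>|V|$, then $\tau\ge\ell(\ell-1)\ge|V|^2$. In both cases,
\[
|U\cap V|^2\le\tau\le\ell(\ell+1).
\]

Suppose $\omega\le K$. Whenever $\varepsilon>0$, Tur\'an's theorem gives $\varepsilon\le\frac12(1-\frac1K)|U\cap V|^2<c\tau$. So $h_1(A)>0$ for every critical $A$, and $\Pp_r$ is a RUM by Claims 1--3.

Suppose $\omega\ge4K$. Let $U$ be a clique of size $\ell=4K$, and put $A:=X\setminus(U\cup\{y\})$. Then
\[
\varepsilon=\binom\ell2=\tfrac12\big(1-\tfrac2{4K+1}\big)\ell(\ell+1)>c\,\ell(\ell+1)\ge c\tau.
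\]
As equality holds in (\ref{sign}), $h_1(A)<0$. The set $A$ is critical and contains $F$, so $\Pp_r$ is not a RUM by Claims 1--3. $\blacksquare$

\section*{References}
\begingroup\small\setlength{\parindent}{0pt}\setlength{\parskip}{4pt}

Arora, S., and S. Safra, Probabilistic checking of proofs: A new characterization of NP, \textit{J. ACM} 45 (1998), 70--122.

Bartholdi, J., C. Tovey, and M. Trick, How hard is it to control an election? \textit{Math. Comput. Modelling} 16 (1992), 27--40.

Block, H., and J. Marschak, Random orderings and stochastic theories of responses, in \textit{Contributions to Probability and Statistics}, Stanford Univ. Press, 1960, 97--132.

Broder, A., M. Charikar, A. Frieze, and M. Mitzenmacher, Min-wise independent permutations, \textit{J. Comput. System Sci.} 60 (2000), 630--659.

Caliari, D., and H. Petri, Irrational random utility models, arXiv:2403.10208, 2024.

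Falmagne, J., A representation theorem for finite random scale systems, \textit{J. Math. Psych.} 18 (1978), 52--72.

Feige, U., S. Goldwasser, L. Lov\'asz, S. Safra, and M. Szegedy, Interactive proofs and the hardness of approximating cliques, \textit{J. ACM} 43 (1996), 268--292.

Fishburn, P., Choice probabilities and choice functions, \textit{J. Math. Psych.} 18 (1978), 205--219.

Garey, M., D. Johnson, and L. Stockmeyer, Some simplified NP-complete graph problems, \textit{Theoret. Comput. Sci.} 1 (1976), 237--267.

Levenshtein, V., On perfect codes in deletion and insertion metric, \textit{Discrete Math. Appl.} 2 (1992), 241--258.

Martinetti, D., S. Montes, S. D\'{\i}az, and B. De Baets, On a correspondence between probabilistic and fuzzy choice functions, \textit{Fuzzy Optim. Decis. Mak.} 17 (2018), 247--264.

Masatlioglu, Y., and T. P. Vu, Decision making under dual-system thinking, arXiv:2605.27698, 2026.

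Ok, E. A., and G. Tserenjigmid, Measuring stochastic rationality, arXiv:2303.08202, 2023.

Tur\'an, P., On an extremal problem in graph theory (in Hungarian), \textit{Mat. Fiz. Lapok} 48 (1941), 436--452.

Yuster, R., Perfect sequence covering arrays, \textit{Des. Codes Cryptogr.} 88 (2020), 585--593.

\endgroup
\end{document}
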